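\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,hyperref}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sT}{\mathsf T}
\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{{\bf d}_1}
\newcommand{\ep}{\varepsilon}
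\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title[Failure of the turnpike property with a common noise]{On the failure of the turnpike property for monotone mean field games with a common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider discounted mean field games on the torus with a quadratic Hamiltonian, an individual noise and a common noise. For a monotone coupling the equilibrium is unique, and it is known to forget its initial condition when the discount rate is small in terms of the coupling. In the potential case without common noise, it does so at every discount rate. We prove that a common noise destroys this turnpike property. For every positive discount rate and every positive intensity of the common noise, we construct smooth, strictly convex potential games with arbitrarily many stationary regimes and a sensitive dependence on the initial distribution. Among monotone games the long-time behavior is universal: the equilibria can reproduce exactly, up to a random time change, any smooth flow on a compact manifold. In the opposite direction, we show that monotonicity always brings all the equilibria close to the uniform distribution, simultaneously and infinitely often.
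\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mean field game (MFG) describes the equilibrium of a continuum of players, each of whom reacts to the distribution of the others \cite{LL,HMC}. In economic applications the horizon is usually infinite, the costs are discounted and the population is exposed to aggregate shocks \cite{ABLLM,KS}. The basic model with these features is the system
\be\label{eq.MFG}
\left\{
\begin{array}{cl}
(i)& du_t=\big(\delta u_t-(1+\sigma)\Delta u_t+\frac12|Du_t|^2-f(x,m_t)-2\sigma\dive(v_t)\big)dt+\sqrt{2\sigma}\,v_t\cdot dW_t,\\[1ex]
(ii)& dm_t=\big((1+\sigma)\Delta m_t+\dive(m_tDu_t)\big)dt-\sqrt{2\sigma}\,Dm_t\cdot dW_t,\\[1ex]
(iii)& m_0\ \text{given},\qquad u\ \text{bounded},
\end{array}
\right.
\ee
set in $(0,\infty)\times\T^d$. Here $\delta>0$ is the discount rate and $\sigma\ge0$ is the intensity of the common noise $W$. A player controls $dX_t=\alpha_tdt+\sqrt2\,dB_t+\sqrt{2\sigma}\,dW_t$, where $B$ is her own Brownian motion, and pays $\E\int_0^\infty e^{-\delta t}(\frac12|\alpha_t|^2+f(X_t,m_t))dt$. Her value function is $u$, the field $v$ keeps $u$ adapted, and $m_t$ is the law of the optimal state given $W$. If the coupling $f$ is monotone in the sense of Lasry and Lions, each $m_0$ gives rise to exactly one equilibrium.

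Such models are mostly analyzed through their stationary regime. This is justified if the equilibrium forgets its initial condition, that is, if any two equilibria driven by the same noise satisfy
\be\label{eq.turnpike}
\lim_{t\to\infty}\E\big[\dd(m^1_t,m^2_t)\big]=0,
\ee
where $\dd$ is the Wasserstein distance. We call \eqref{eq.turnpike} the {\it turnpike property}. Without common noise, its counterpart for undiscounted monotone games with a large horizon goes back to \cite{CLLP}, and the case of a small discount rate to \cite{CP}. Both extend to mildly non-monotone couplings \cite{CiPo,CCDE}, but not to general ones \cite{Ci,CM}. Cardaliaguet, Maillet and Yan \cite{CMY} carried the monotone theory over to games with a common noise. In particular they proved \eqref{eq.turnpike}, with an exponential rate, when $\delta$ is below a threshold $\delta_0$ which depends on $f$ \cite[Theorem 4.2]{CMY}. More recently, H\"ofer \cite{Ho} showed that no restriction on $\delta$ is needed if $\sigma=0$ and the monotone coupling derives from a potential.

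In applications $\delta$ is a datum of the model and cannot be adjusted to the coupling. The results above suggest that \eqref{eq.turnpike} should nevertheless hold, at least for convex potential games, all the more since a common noise is known to restore ergodicity in some McKean--Vlasov equations \cite{DMT}. The aim of this paper is to show that it does not, and to find out what monotonicity really implies for the long-time behavior of \eqref{eq.MFG}.\\

Let us describe the results. They hold in every dimension, for {\it every} $\delta>0$ and {\it every} $\sigma>0$.

The first one (Theorem \ref{thm.potential}) concerns the most favorable class of games. For any $n\ge 1$ there is a smooth coupling, deriving from a strictly convex potential, for which \eqref{eq.MFG} has at least $n+1$ mutually singular stationary regimes. Moreover there is $\gamma_0>0$ such that every neighborhood of the uniform density contains $n+1$ initial conditions whose equilibria satisfy
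$$
\liminf_{T\to\infty}\frac1T\int_0^T\dd(m^i_t,m^j_t)\,dt\ge\gamma_0\qquad\text{a.s., for } i\ne j.
$$
If the common noise is switched off, all the equilibria of the same game converge to a single stationary state, by \cite{Ho}. The instability is therefore created by the noise. Together with \cite{CMY,Ho} this settles the question for monotone potential games: they all have the turnpike property if and only if $\delta\sigma=0$, the case $\delta=0$ being understood as a large horizon limit. In particular the threshold $\delta_0$ of \cite{CMY} cannot be chosen independently of $f$.

The second result (Theorem \ref{thm.universal}) says that any dynamics can occur in a monotone game. Given a smooth flow $(\Phi_s)$ on a compact manifold $X$, there are a smooth, strictly monotone coupling, an invariant manifold $\mathcal M$ of densities and a smooth map $\omega$ from $\mathcal M$ onto $X$ such that equilibria in $\mathcal M$ satisfy
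$$
\omega(m_t)=\Phi_{\tau_t}(\omega(m_0))\qquad\forall t\ge0,
$$
for a random clock $\tau_t$ which grows linearly. The unique equilibrium of a monotone game can thus cycle, be chaotic, or have no time averages at all. It can also keep an exact record of any finite number of parameters of its initial condition.

The third result (Theorem \ref{thm.recurrence}) is what survives of the turnpike property. For every monotone coupling there are random times $t_k\to\infty$, which do not depend on $m_0$, such that $m_{t_k}$ converges a.s. to the uniform distribution. Hence $\liminf_{t\to\infty}\dd(m^1_t,m^2_t)=0$ for any two equilibria, and the time average in the first result cannot be removed.\\

The closest earlier statement is the indeterminacy theorem of Boldrin and Montrucchio \cite{BM} in optimal growth theory, extended to stochastic growth in \cite{Mi}: any smooth policy is optimal for some concave problem. We borrow its main idea, which is to choose the value function and to read the cost off the Bellman equation. In those works, however, the whole payoff is free and the discounting is taken strong enough for the given policy. Here the discount rate, the noises and the kinetic cost are prescribed, only $f$ is free, and without common noise the potential case admits no recurrent dynamics except a rest point. Let us also mention the universality results of Tao \cite{Tao} for potential wells, and the oscillating solutions of the mean field Langevin descent-ascent flow found in \cite{MP}, in a model with neither anticipation nor common noise.\\

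We now outline the proofs. We look for equilibria carried by a finite dimensional, translation invariant manifold of densities. The problem then reduces to a convexity inequality on the manifold, thanks to an extension lemma for monotone maps. The third result rules out a construction by disjoint trapping regions, so the equilibria have to be separated by a positive Lyapunov exponent. We obtain it from a ratchet effect, in the sense of \cite{Re}. The population forms a periodic array of clusters separated by narrow bottlenecks. The common noise shakes the array and the players push it back, which sends mass through the bottlenecks. With a suitable convex cost, the bottlenecks are slightly wider during the pushes in one direction than during those in the other, and a net current appears. We let this current amplify the differences of mass between the clusters. Correcting these differences requires moving mass through the bottlenecks, which is so expensive that players with any given positive discount rate prefer to let them grow. The passage from the Lyapunov exponent to the nonlinear statements uses an average Lyapunov function, as in the theory of stochastic persistence \cite{Be}.

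The scope of the examples should be kept in mind. The couplings are built for the purpose and are nonlinear in $m$, and we do not prove that the invariant manifolds attract open sets of initial conditions. We do not know whether the same phenomena occur for pairwise interactions, nor whether Theorem \ref{thm.universal} holds with a potential coupling.\\

{\it Organization of the paper:} Section \ref{sec.not} fixes the notation. Section \ref{sec.red} explains the reduction to finite dimension. The ratchet is built in Section \ref{sec.ratchet} and its instability is established in Section \ref{sec.lin}. The three main results are stated and proved in Sections \ref{sec.pot}, \ref{sec.univ} and \ref{sec.rec}. The extension lemma is proved in the appendix.

\section{Notation and assumptions}\label{sec.not}

We write $\T^d=\R^d/\Z^d$, and $\cP$ for the set of probability measures on $\T^d$, with the distance $\dd$. Measures are identified with their densities, and ${\bf 1}$ is the uniform distribution. The image of $m$ by $x\mapsto x+a$ is denoted by $a\sharp m$. We identify $\C$ with $\R^2$, and a dot stands for the real scalar product.\\

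{\bf Standing assumptions:} All the couplings $f:\T^d\times\cP\to\R$ have the following two properties.
\begin{itemize}
\item[{\bf (Hf)}] $f$ is {\it smooth}: it has derivatives of all orders in the measure variable, in the sense of \cite{CDLL}, and these are $C^\infty$ in all the space variables, with bounded derivatives.
\item[{\bf (Hm)}] $f$ is {\it monotone}: $\int_{\T^d}(f(x,m)-f(x,m'))\,d(m-m')(x)\ge0$ for all $m,m'\in\cP$.
\end{itemize}
We say that $f$ is {\it strictly monotone} if the inequality is strict for $m\neq m'$, and {\it potential} if $f=\delta\Phi/\delta m$ for some $\Phi:\cP\to\R$. A strictly monotone potential coupling has a strictly convex potential.

These assumptions are stronger than those of \cite{CMY}. Hence, for any $\delta>0$ and $m_0\in\cP$, system \eqref{eq.MFG} has a unique classical solution adapted to $W$, and $u$ is bounded in $C^3(\T^d)$ uniformly in $t$ and $m_0$ (see \cite[Sections 4 and 6]{CMY} and \cite{CDLL}). We call $(m_t)$ the {\it equilibrium} starting from $m_0$.

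\begin{defn}
A {\it stationary regime} is a probability measure $\Pi$ on $\cP$ such that, if $m_0$ has law $\Pi$ and is independent of $W$, then $m_t$ has law $\Pi$ for all $t\ge0$.
\end{defn}

A game with the turnpike property has at most one stationary regime.

Our examples depend on the first coordinate of $x$ only, so that only the first component of $W$ plays a role. Moreover, the change of variables $(t,x)\mapsto(l^2t,lx)$ turns \eqref{eq.MFG} into the same system on the torus of side $l$, with the same $\sigma$ and with $\delta$ and $f$ divided by $l^2$. Since $\delta>0$ is arbitrary in all our statements, we may work on a circle of any fixed length. Given $n\ge1$, we choose distinct odd primes $\mathsf p_1,\dots,\mathsf p_n$ and, in Sections \ref{sec.red}--\ref{sec.univ}, we work on
$$
\Sc=\R/(2\pi\mathsf p_1\cdots\mathsf p_n\Z),\qquad\text{with}\qquad k_j:=1/\mathsf p_j.
$$
We denote by $\av{\varphi}$ the mean value of $\varphi$ over $\Sc$. Densities have mean value $1$, and $W$ is real valued.

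\section{Equilibria carried by a finite dimensional manifold}\label{sec.red}

Let $\cO\subset\R^N$ be an open set, invariant under a group of rotations $R_a=e^{a\mathsf R}$, $a\in\R$. Let $(m_\zeta)_{\zeta\in\cO}$ be a smooth family of positive densities on $\Sc$ such that
\be\label{eq.equiv}
m_{R_a\zeta}(x)=m_\zeta(x-a).
\ee
We write $\partial_\xi$ for the derivative with respect to $\zeta$ in the direction $\xi$, and $\sT=\partial_{\mathsf R\zeta}$. Thus $\sT m=-\partial_xm$. Let $M_\zeta$ be a primitive of $m_\zeta$, smooth in $\zeta$. The least cost at which the players can give the velocity $\xi$ to $\zeta$ is
\be\label{eq.L}
L(\zeta,\xi)=\frac12\min_{J\in\R}\av{\frac{(\partial_\xi M_\zeta-\partial_xm_\zeta-J)^2}{m_\zeta}}.
\ee
The optimal $J$ is the one for which $(\partial_\xi M_\zeta-\partial_xm_\zeta-J)/m_\zeta$ has zero mean. We set $H(\zeta,p)=\sup_\xi\{-p\cdot\xi-L(\zeta,\xi)\}$.

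Let $b$ be a smooth vector field on $\cO$. Taking $\xi=b(\zeta)$ and the optimal $J$, we define $u_\zeta$ and $F_\zeta$ by
\begin{gather}
m_\zeta\,\partial_xu_\zeta=\partial_bM_\zeta-\partial_xm_\zeta-J,\qquad\av{u_\zeta}=0,\label{eq.u}\\
F_\zeta=\delta u_\zeta-\partial_x^2u_\zeta+\tfrac12(\partial_xu_\zeta)^2-\partial_bu_\zeta-\sigma(\sT+\partial_x)^2u_\zeta.\label{eq.F}
\end{gather}
We also consider the diffusion
\be\label{eq.SDE}
d\zeta_t=b(\zeta_t)dt+\sqrt{2\sigma}\,\mathsf R\zeta_t\circ dW_t,\qquad\text{with generator}\quad\cL=\partial_b+\sigma\sT^2.
\ee

\begin{prop}\label{prop.red}
Let $Z\subset\cO$ be a compact set, invariant for \eqref{eq.SDE}.

{\rm (a)} Assume that, for some $\gamma>0$,
\be\label{eq.mono}
\av{(F_\zeta-F_{\zeta'})(m_\zeta-m_{\zeta'})}\ge\gamma|\zeta-\zeta'|^2\qquad\forall\zeta,\zeta'\in\cO.
\ee
Then there is a smooth, strictly monotone coupling $f$ for which $(m_{\zeta_t})$ is the equilibrium starting from $m_{\zeta_0}$, for every $\zeta_0\in Z$.

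{\rm (b)} Assume that $b(\zeta)$ attains the supremum in $H(\zeta,\nabla\cU(\zeta))$ for some smooth $\cU:\cO\to\R$, and set
\be\label{eq.calF}
\cF=\delta\cU-\sigma\sT^2\cU+H(\zeta,\nabla\cU).
\ee
Then $\partial_\xi\cF=\av{F_\zeta\,\partial_\xi m_\zeta}$ for all $\xi$. If in addition, for some $\gamma>0$,
\be\label{eq.conv}
\cF(\zeta')-\cF(\zeta)-\av{F_\zeta(m_{\zeta'}-m_\zeta)}\ge\gamma|\zeta-\zeta'|^2\qquad\forall\zeta,\zeta'\in\cO,
\ee
then \eqref{eq.mono} holds and $f$ can be chosen potential.
\end{prop}

\begin{proof}
(a) Lemma \ref{lem.ext} provides a smooth, strictly monotone $f$ with $f(\cdot,m_\zeta)=F_\zeta$ for $\zeta\in Z$. Differentiating \eqref{eq.u} in $x$ gives
\be\label{eq.FP}
\partial_bm=\partial_x^2m+\partial_x(m\,\partial_xu).
\ee
Set $(u_t,m_t,v_t)=(u_{\zeta_t},m_{\zeta_t},\sT u_{\zeta_t})$. By It\^o's formula, \eqref{eq.FP} and $\sT m=-\partial_xm$ yield \eqref{eq.MFG}-(ii). Likewise $du_t=\cL u_{\zeta_t}dt+\sqrt{2\sigma}\,v_tdW_t$, which is \eqref{eq.MFG}-(i) by \eqref{eq.F}. The process $u$ is bounded because $Z$ is compact. So this triple is the solution of \eqref{eq.MFG}.

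(b) Let $d$ be the differential in $\zeta$. The optimality of $b$ reads $\partial_\xi\cU=-\av{\partial_xu\,\partial_\xi M}$ for all $\xi$, that is, $d\cU=\av{u\,dm}$. Since $\sT m=-\partial_xm$, the Lie derivative along $\sT$ of a one-form $\av{\varphi\,dm}$ is $\av{(\sT+\partial_x)\varphi\,dm}$. Hence $d(\sT^2\cU)=\av{(\sT+\partial_x)^2u\,dm}$. Taking the Lie derivative along $b$ and using \eqref{eq.FP}, we get
$$
d(\partial_b\cU)=\av{\big(\partial_bu+\partial_x^2u-(\partial_xu)^2\big)dm}-\av{m\,\partial_xu\;d\partial_xu}.
$$
As $H(\zeta,\nabla\cU)=-\partial_b\cU-\frac12\av{m(\partial_xu)^2}$, it follows that
$$
d\big(H(\zeta,\nabla\cU)\big)=\av{\big(-\partial_bu-\partial_x^2u+\tfrac12(\partial_xu)^2\big)dm}.
$$
Therefore $d\cF=\av{F\,dm}$. Adding \eqref{eq.conv} to the same inequality with $\zeta$ and $\zeta'$ exchanged gives \eqref{eq.mono}, and the last claim is part (b) of Lemma \ref{lem.ext}.
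\end{proof}

\section{A noise-driven ratchet}\label{sec.ratchet}

We start with a two dimensional family of $2\pi$-periodic densities. For $z=z_1+iz_2=re^{i\theta}$ with $r<1$, let
$$
M_z(x)=x+r\sin(x-\theta),\qquad m_z(x)=1+r\cos(x-\theta),\qquad c=c(z)=\sqrt{1-r^2}.
$$
Both $M_z$ and $m_z$ are affine in $z$, and \eqref{eq.equiv} holds with $R_az=e^{ia}z$ and $\sT=\partial_\theta$. When $r$ is close to $1$, the density almost vanishes at the points of $\theta+\pi+2\pi\Z$. These are the bottlenecks, and $c=\av{1/m_z}^{-1}$ measures how easily mass crosses them.

If the velocity $\xi$ has polar components $(\dot r,\dot\theta)$, then $\partial_\xi M_z-\partial_xm_z=(\dot r+r)\sin(x-\theta)-\dot\theta(m_z-1)$. Since $\av{1/m_z}=1/c$ and $\av{\sin^2(x-\theta)/m_z}=1/(1+c)$, the optimal constant in \eqref{eq.L}, the Lagrangian and the Hamiltonian are
\be\label{eq.L0}
J=(1-c)\dot\theta,\qquad L_0(z,\xi)=\frac{|\xi+z|^2}{2(1+c)},\qquad H_0(z,p)=z\cdot p+\frac{1+c}2|p|^2.
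\ee
The supremum in $H_0$ is attained at $\xi=-z-(1+c)p$.

The construction depends on a small parameter $\eta>0$. We set
\be\label{eq.param}
\ell=\eta^{7/4},\qquad\lambda=\ell^{-2},\qquad K=\eta^{-13/4},\qquad\kappa=\eta^{15/16},
\ee
so that $\eta^{-3}\ll K\ll\lambda$ and $\ell\ll\eta\ll\kappa\ll\ell^{1/2}$. In this section and the next, $\eta$ is as small as needed, $o(\cdot)$ refers to $\eta\to0$, and the constants $C$ and those in $O(\cdot)$ depend only on $\delta$ and $\sigma$. Pointwise estimates hold on the closure of the second of the discs
$$
D=\{c\ge\eta/2\}\ \subset\ D'=\{c>\eta/3\}.
$$
Let $r_0=\sqrt{1-\eta^2}$ and
$$
w=z-r_0,\qquad s=|z|^2-r_0^2=\eta^2-c^2,\qquad A=\begin{pmatrix}1&\eta/2\\ \eta/2&1\end{pmatrix},\qquad\phi=\tfrac12Aw\cdot w.
$$
We choose the value function $\cU_0=\lambda K^{-1}e^{K\phi}$. The corresponding vector field and generator are
$$
b^0=-z-a\,Aw,\quad\text{where } a=\lambda(1+c)e^{K\phi},\qquad\cL_0=\partial_{b^0}+\sigma\partial_\theta^2,
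$$
and $\cF_0$ is given by \eqref{eq.calF}. From now on $(\dot r,\dot\theta)$ are the polar components of $b^0$, unless stated otherwise. The off-diagonal entries of $A$ correlate $c$ with $\dot\theta$, and this produces the current.

\begin{lem}\label{lem.base}
We have $\nabla^2\cF_0\ge{\rm Id}$ on $\overline{D'}$, and $z\cdot b^0<0$ on $\partial D$.
\end{lem}

\begin{proof}
By \eqref{eq.L0},
$$
\cF_0=\delta\cU_0+z\cdot\nabla\cU_0-\sigma\partial_\theta^2\cU_0+\tfrac12\lambda^2(1+c)G,\qquad G:=e^{2K\phi}|\bar w|^2,\quad\bar w:=Aw.
$$
For a unit vector $\xi$, we have $\partial_\xi G=2e^{2K\phi}(\bar w\cdot A\xi+K|\bar w|^2\,\bar w\cdot\xi)$ and
\begin{align*}
e^{-2K\phi}\partial_\xi^2G&=2|A\xi|^2+8K(\bar w\cdot\xi)(\bar w\cdot A\xi)+2K|\bar w|^2A\xi\cdot\xi+4K^2|\bar w|^2(\bar w\cdot\xi)^2\\
&\ge1+K|\bar w|^2+4K^2|\bar w|^2(\bar w\cdot\xi)^2,
\end{align*}
because $|A-{\rm Id}|=\eta/2$. As $|\nabla c|\le C\eta^{-1}$ and $|\nabla^2c|\le C\eta^{-3}$, Young's inequality gives
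$$
e^{-2K\phi}\big(2|\partial_\xi c\,\partial_\xi G|+|G\,\partial_\xi^2c|\big)\le\tfrac12+K^2|\bar w|^2(\bar w\cdot\xi)^2+C\eta^{-3}|\bar w|^2.
$$
Since $K\gg\eta^{-3}$, we get $\partial_\xi^2((1+c)G)\ge\frac12e^{2K\phi}$. The derivatives of $\cU_0$ of order at most $4$ are bounded by $C\lambda K(1+K|w|^2)^2e^{K\phi}\le C\lambda Ke^{2K\phi}$. Hence $\partial_\xi^2\cF_0\ge(\lambda^2/4-C\lambda K)e^{2K\phi}\ge1$.

Next we have the identity
\be\label{eq.zAw}
2z\cdot Aw=s+|w|^2+\eta r_0w_2+2\eta w_1w_2.
\ee
On $\partial D$, where $s=3\eta^2/4$, this is at least $\frac34\eta^2+(1-\eta)|w|^2-\eta|w|>0$. So $z\cdot b^0<0$ there.
\end{proof}

Let us introduce the weights
$$
\cE=e^{\lambda\phi/(2\sigma)},\qquad q=(1+\lambda|w|^2)e^{K\phi}.
$$
As $K\ll\lambda$, we have $1\le q^8\le C\cE$. Since $|\partial_\theta\phi|\le|Aw|$,
$$
\cL_0\cE=\frac{\lambda\cE}{2\sigma}\Big(b^0\cdot Aw+\sigma\partial_\theta^2\phi+\frac\lambda2(\partial_\theta\phi)^2\Big)\le\frac{\lambda\cE}{2\sigma}\Big(C-\frac\lambda2e^{K\phi}|Aw|^2\Big).
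$$
The last bracket is below $-q/C$ when $\lambda|w|^2$ is large, and otherwise $\cE$ and $q$ are bounded. Therefore
\be\label{eq.lyap}
\cL_0\cE\le\lambda\,(C-C^{-1}q\,\cE).
\ee

We say that a probability measure $\varpi$ on $D$ is {\it stationary} if $\int\cL_0\varphi\,d\varpi=0$ for every smooth $\varphi$. We fix a smooth function $\vartheta=\vartheta(r)$ with values in $[0,1]$, equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. The next lemma is the ratchet effect.

\begin{lem}\label{lem.ratchet}
Uniformly over the stationary measures $\varpi$,
$$
\int\cE\,d\varpi\le C,\qquad\int c^4d\varpi\le C\eta^4,\qquad\int\vartheta\,c\,\dot\theta\,d\varpi=-\frac\sigma4+o(1).
$$
\end{lem}

\begin{proof}
All integrals and norms are taken with respect to $\varpi$. The first bound follows from \eqref{eq.lyap}. It gives $\|q\|_8\le C$, and hence $\|w\|_{16}\le C\ell$ and $\|a\|_8\le C\lambda$. By \eqref{eq.zAw},
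$$
\cL_0s=-2|z|^2-a\big(s+\eta r_0w_2+O(|w|^2)\big),\qquad\cL_0w_2=b^0_2-\sigma w_2=-(1+\sigma)w_2-a\big(w_2+\tfrac\eta2w_1\big).
$$
Note that $\cL_0(s\varphi)=s\cL_0\varphi+\varphi\cL_0s$ for any $\varphi$, because $\partial_\theta s=0$. From $\int s\,\cL_0s=0$ and $a\ge\lambda$ we get $\lambda\|s\|_2^2\le C\|s\|_2(1+\lambda\eta\ell)$, so that
\be\label{eq.s}
\|s\|_2\le C\eta\ell=o(\eta^2).
\ee
As $c^2=\eta^2-s$, this proves the second bound.

We now use three more test functions. Recall that $\lambda\ell^2=1$. First, $\int\cL_0w_2=0$ gives $\int b_2^0=O(\ell)$. Second, $\cL_0(w_2^2)=2w_2\cL_0w_2+2\sigma z_1^2$ gives $\int aw_2^2=\sigma+o(1)$. Third,
$$
\cL_0(sw_2)=-2asw_2-\eta r_0aw_2^2+O\big(|w|+\eta a|s||w|+a|w|^3\big),
$$
and the remainder has integral $O(\ell+\eta^2)=o(\eta)$. Hence
\be\label{eq.corr}
\int asw_2=-\frac{\eta\sigma}2+o(\eta).
\ee
Since $c-\eta=-s/(c+\eta)$,
$$
c\,b^0_2=\eta\,b^0_2+\frac{asw_2}{2\eta}+\frac{\eta-c}{\eta+c}\,\frac{asw_2}{2\eta}+O\big(\eta^{-1}|s||w|(1+\eta a)\big).
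$$
The first and the last terms have integral $O(\eta)$. The factor $|\eta-c|/(\eta+c)$ is at most $\min(1,|s|/\eta^2)$, so it tends to $0$ in $L^4$ by \eqref{eq.s}. As $\|s\|_2\|aw\|_4\le C\eta$, the third term has integral $o(1)$. Thus $\int c\,b^0_2=-\sigma/4+o(1)$ by \eqref{eq.corr}.

Finally, $\vartheta\dot\theta=\vartheta|z|^{-2}(iz)\cdot b^0=b^0_2/r_0+O(|w||b^0|)$, and $\int c|w||b^0|\le\|c\|_2\,\||w||b^0|\|_2\le C\eta$.
\end{proof}

\section{Estimates for the linearized problem}\label{sec.lin}

We now add modes which move mass from one cluster to another. For $\zeta=(z,y)$, with $y\in\C^n$ small, we set
\be\label{eq.manifold}
M_\zeta=M_z+\re\sum_{j=1}^ny_j\Theta_{j,z},\qquad m_\zeta=\partial_xM_\zeta,
\ee
where
$$
\Theta_{j,z}(x)=\cN_j(z,M_z(x)),\qquad\cN_j(z,\mathsf m)=\exp\big(ik_j\mathsf m+\kappa\vartheta(r)\sin(\mathsf m-\theta)\big).
$$
The profiles are written in terms of the mass coordinate $M_z(x)$, so that they are almost transported by the motion of the clusters. The term in $\kappa$ couples them to the current. They are smooth in $z$, and since $M_{e^{ia}z}(x)=M_z(x-a)+a$, condition \eqref{eq.equiv} holds with
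$$
R_a(z,y)=(e^{ia}z,\,e^{-ik_1a}y_1,\dots,e^{-ik_na}y_n).
$$

We call {\it wave of type $j$} a function with $\Psi(x+2\pi)=e^{2\pi ik_j}\Psi(x)$. The $\Theta_{j,z}$ and their derivatives in $x$ and $z$ are such waves. The numbers $k_j$, $2k_j$ and $k_j\pm k_l$ (for $j\ne l$) are not integers. So, if $\Psi_j$ is a wave of type $j$ and $\varphi$ is $2\pi$-periodic, then
\be\label{eq.waves}
\Big\langle\varphi\re\sum_j\Psi_j\Big\rangle=0,\qquad\Big\langle\varphi\Big(\re\sum_j\Psi_j\Big)^2\Big\rangle=\frac12\sum_j\av{\varphi|\Psi_j|^2}.
\ee

\begin{lem}\label{lem.exp}
Write $\xi=(\xi_z,\xi_1,\dots,\xi_n)=(\xi_z,\xi_y)$. There are smooth functions $g(z)>0$, $\beta_j(z,\xi_z)\in\C$ and $Q_j(z,\xi_z)\ge0$ such that, for fixed $\eta$,
\be\label{eq.Lexp}
L(\zeta,\xi)=L_0(z,\xi_z)+\sum_j\Big(\frac{|\xi_j-\beta_jy_j|^2}{2g}+\frac{Q_j}2|y_j|^2\Big)+O_\eta\big((|y|+|\xi_y|)^3\big).
\ee
For $\xi_z=b^0(z)$, set $S=\kappa\,(|\vartheta'\dot r|+\vartheta c|\dot\theta|)$. Then $\re\beta_j=h-gB_j$, where $h$ does not depend on $j$, and
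\begin{gather}
g\le Cc,\qquad|h+\kappa\vartheta c\dot\theta|\le Cc(1+S),\qquad Q_j\le C(1+S)^2,\label{eq.coef}\\
0\le B_j\le C,\qquad|\cL_0B_j|\le CS.\label{eq.Bj}
\end{gather}
\end{lem}

\begin{proof}
In this proof $m=m_z$, $(\dot r,\dot\theta)$ are the components of $\xi_z$, $J$ is given by \eqref{eq.L0}, and $\alpha=(\partial_{\xi_z}M_z-\partial_xm-J)/m$. The function $\alpha$ is $2\pi$-periodic and has zero mean. Let $N=M_\zeta-M_z$, $\rho=\partial_xN$ and $I=\partial_\xi N-\partial_x^2N-\alpha\rho$. For any constant $J'$,
$$
\partial_\xi M_\zeta-\partial_xm_\zeta-J-J'=\alpha(m+\rho)+I-J'.
$$
We square, divide by $m+\rho$ and average. By \eqref{eq.waves}, the quantities $\av{\alpha^2\rho}$, $\av{\alpha I}$ and $\av{I/m}$ vanish. So
$$
L=L_0+\frac12\min_{J'}\av{\frac{(I-J')^2}{m+\rho}}=L_0+\frac12\av{\frac{I^2}m}+O_\eta\big((|y|+|\xi_y|)^3\big).
$$
Now $I=\re\sum_j\Theta_j(\xi_j+y_j\Gamma_j)$. By the chain rule and the definition of $\alpha$, with primes for derivatives in $\mathsf m$,
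$$
\Gamma_j=\frac{\partial_{\xi_z}\Theta_j-\partial_x^2\Theta_j-\alpha\,\partial_x\Theta_j}{\Theta_j}=\frac{\partial_{\xi_z}\cN_j+J\cN_j'-m^2\cN_j''}{\cN_j}.
$$
Put $\mu=M_z(x)-\theta$. Since $J-\dot\theta=-c\dot\theta$, we find $\Gamma_j=ik_jJ+\kappa\vartheta c\dot\theta+\Gamma^1_j$, with
\be\label{eq.Gamma1}
\Gamma^1_j=\kappa\vartheta'\dot r\sin\mu-\kappa\vartheta c\dot\theta\,(1+\cos\mu)-m^2\big((ik_j+\kappa\vartheta\cos\mu)^2-\kappa\vartheta\sin\mu\big).
\ee
The function $\Xi=|\Theta_j|^2=e^{2\kappa\vartheta\sin\mu}$ does not depend on $j$. By \eqref{eq.waves}, $\frac12\av{I^2/m}=\frac14\sum_j\av{\Xi|\xi_j+y_j\Gamma_j|^2/m}$. This is \eqref{eq.Lexp}, with
$$
g=\frac2{\av{\Xi/m}},\qquad\beta_j=-\frac g2\av{\frac{\Xi\,\Gamma_j}m},\qquad Q_j=\frac12\min_{\beta\in\C}\av{\frac{\Xi|\Gamma_j+\beta|^2}m}.
$$

As $C^{-1}\le\Xi\le C$, we have $g\le Cc$. For $x-\theta\in[0,2\pi]$ we have $\mu-\pi=\int_{\theta+\pi}^xm$, and $m$ increases with $|x-\theta-\pi|$. Therefore $|\mu-\pi|\le\pi m(x)$, and \eqref{eq.Gamma1} gives the key bound
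$$
|\Gamma_j^1|\le C(1+S)\,m.
$$
Since $\Gamma_j-\Gamma_j^1$ does not depend on $x$, it follows that $Q_j\le C(1+S)^2$ and $|\re\beta_j+\kappa\vartheta c\dot\theta|\le Cc(1+S)$. The only term of $\re\Gamma_j$ which depends on $j$ is $k_j^2m^2$. Hence $\re\beta_j=h-gB_j$, with
$$
B_j=\frac{k_j^2}2\av{\Xi m}=\frac{k_j^2}{4\pi}\int_0^{2\pi}e^{2\kappa\vartheta(r)\sin\mu}d\mu.
$$
This formula gives \eqref{eq.Bj}, and then the bound on $h$.
\end{proof}

From now on $h$, $\beta_j$ and $Q_j$ are evaluated at $\xi_z=b^0(z)$. The main estimate of the paper is the following. Inequalities \eqref{eq.ric} will give the convexity of the potential, and \eqref{eq.growth} is the positivity of a Lyapunov exponent.

\begin{prop}\label{prop.key}
For $\eta$ small enough, there is a smooth function $P>0$ on $\overline{D'}$ such that $P_j:=P-B_j\ge0$ and
\be\label{eq.ric}
\delta P_j-\cL_0P_j-2hP_j-Q_j\ge1,\qquad\delta P-\cL_0P-4hP\ge0\qquad\text{on }\overline{D'}.
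\ee
Moreover, there are a smooth function $\varphi$ and a constant $\gamma>0$ such that
\be\label{eq.growth}
h-gP+\cL_0\varphi\ge2\gamma\qquad\text{on }D.
\ee
\end{prop}

\begin{proof}
On the support of $\vartheta'$ we have $|w|\ge1/4$. So $S\le C\kappa|b^0|(c+|w|)$. Moreover
$$
c+|w|\le\eta+C|w|^{1/2}\le C\ell^{1/2}(1+\lambda|w|^2)^{1/4},\qquad|b^0|\le C\ell^{-1}(1+\lambda|w|^2)^{1/2}e^{K\phi}.
$$
Since $\kappa\ell^{-1/2}=\eta^{1/16}$, and $|h|\le C(S+c)$ by \eqref{eq.coef}, we obtain
\be\label{eq.small}
S+|h|\le C\eta^{1/16}q.
\ee
We take $P=P_0+\cE/\lambda$, where $P_0$ is a large constant. By \eqref{eq.lyap}, \eqref{eq.small} and $q\le C\cE$,
\begin{gather*}
\delta P-\cL_0P\ge\delta P_0-C+C^{-1}q\cE,\\
4|h|P\le C\eta^{1/16}(P_0+1)\,q\cE,\qquad(1+S)^2\le2+C\eta^{1/8}q\cE.
\end{gather*}
By \eqref{eq.coef} and \eqref{eq.Bj}, both inequalities in \eqref{eq.ric} follow from $\delta P-\cL_0P-4|h|P\ge C(1+S)^2$ for a suitable $C$. This holds, together with $P_j\ge0$, if we first choose $P_0$ large, depending only on $\delta$ and $\sigma$, and then $\eta$ small.

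Let $\varpi$ be stationary. By Lemma \ref{lem.ratchet} and \eqref{eq.small}, we have $\int c(1+S)\,d\varpi\le C\eta$ and $\int gP\,d\varpi\le C(\eta+\lambda^{-1})$. Hence, by \eqref{eq.coef} and Lemma \ref{lem.ratchet} again,
$$
\int(h-gP)\,d\varpi=\kappa\Big(\frac\sigma4+o(1)\Big)+O(\eta)\ge\frac{\kappa\sigma}8,
$$
because $\eta\ll\kappa$. The set $\cP(D)$ of probability measures on $D$ is convex and compact, so the minimax theorem \cite{Si} yields
$$
\sup_{\varphi\in C^\infty}\ \min_{D}\,(h-gP+\cL_0\varphi)=\inf_{\varpi\in\cP(D)}\ \sup_{\varphi\in C^\infty}\int(h-gP+\cL_0\varphi)\,d\varpi.
$$
The inner supremum on the right is infinite unless $\varpi$ is stationary. Both sides are thus at least $\kappa\sigma/8$, which proves \eqref{eq.growth}.
\end{proof}

\section{Potential games with many stationary regimes}\label{sec.pot}

We can now prove the first main result.

\begin{thm}\label{thm.potential}
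Let $d\ge1$, $\delta>0$, $\sigma>0$ and $n\ge1$. There are a smooth, strictly monotone, potential coupling $f$ and a constant $\gamma_0>0$ with the following properties.
\begin{itemize}
\item[(i)] System \eqref{eq.MFG} has $n+1$ mutually singular stationary regimes.
\item[(ii)] Every neighborhood of ${\bf 1}$ in $C^\infty(\T^d)$ contains densities $m^0_0,\dots,m^n_0$ whose equilibria, driven by the same noise, satisfy
$$
\liminf_{T\to\infty}\frac1T\int_0^T\dd(m^i_t,m^j_t)\,dt\ge\gamma_0\qquad\text{a.s., for all } i\ne j.
$$
\end{itemize}
\end{thm}

\begin{cor}
Let $d\ge1$, $\delta>0$ and $\sigma\ge0$. The turnpike property holds for all smooth monotone potential couplings if and only if $\sigma=0$.
\end{cor}

Indeed, if $\sigma=0$, every limit point of an equilibrium of a potential game is a stationary equilibrium \cite[Theorem 1.1]{Ho}, and a monotone game has at most one \cite[Section 3.1]{Ho}. If $\sigma>0$, then (ii) and Fatou's lemma contradict \eqref{eq.turnpike}.

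\begin{proof}[Proof of Theorem \ref{thm.potential}]
We fix $\eta$, $P$, $\varphi$ and $\gamma$ as in Proposition \ref{prop.key}. From now on the constants may depend on them, but not on a new small parameter $\ep>0$. We write $y=\ep\hat y$. We choose $R\ge1$ such that $gPR^2\ge|h|+1$ on $D$, and set
$$
\cO=D'\times\{|\hat y|<2R\},\qquad Z=D\times\{|\hat y|\le R\}.
$$
For small $\ep$, the densities \eqref{eq.manifold} are positive on $\overline\cO$, and by \eqref{eq.Lexp} the quadratic polynomial $L(\zeta,\cdot)$ is uniformly convex. We apply Proposition \ref{prop.red}(b) with
$$
\cU=\cU_0(z)+\ep^2\hat\cU(z,\hat y),\qquad\hat\cU=\frac12\sum_jP_j(z)|\hat y_j|^2+\frac14P(z)|\hat y|^4.
$$

{\bf Step 1: expansion in $\ep$.} By \eqref{eq.Lexp} and the implicit function theorem, the maximizer in $H(\zeta,p)$ is a smooth function of $(\zeta,p)$, and
\begin{gather*}
\xi_z=-z-(1+c)p_z+O_2,\qquad\xi_j=\beta_jy_j-gp_j+O_2,\\
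H=H_0(z,p_z)+\sum_j\Big(\frac g2|p_j|^2-p_j\cdot\beta_jy_j-\frac{Q_j}2|y_j|^2\Big)+O_3.
\end{gather*}
Here $O_k$ is a smooth function vanishing to order $k$ at $y=p_y=0$, and $\beta_j$, $Q_j$ are taken at $-z-(1+c)p_z$. We substitute $p_z=\nabla\cU_0+\ep^2\nabla_z\hat\cU$ and $p_j=\ep(P_j+P|\hat y|^2)\hat y_j$, and use $\re\beta_j-gP_j=h-gP$. In the variables $(z,\hat y)$, the field $b$ is then smooth in $(\ep,z,\hat y)$, with components
\be\label{eq.b}
b_z=b^0(z)+O(\ep^2),\qquad\hat b_j=\big(i\im\beta_j+h-gP(1+|\hat y|^2)\big)\hat y_j+O(\ep|\hat y|).
\ee
In the same way $\cF=\cF_0(z)+\ep^2\hat\cF(z,\hat y)+O(\ep^3)$, where
\begin{align*}
\hat\cF={}&\frac12\sum_j\big(\delta P_j-\cL_0P_j-2hP_j-Q_j+gP_j(P_j+2B_j)\big)|\hat y_j|^2\\
&+\frac14\big(\delta P-\cL_0P-4hP+4gP^2\big)|\hat y|^4+\frac12gP^2|\hat y|^6.
\end{align*}
All the remainders are smooth in $(\ep,z,\hat y)$, so their derivatives in $(z,\hat y)$ are of the same order in $\ep$.

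The function $u_\zeta(x)$ in \eqref{eq.u} is smooth in $(\ep,z,\hat y,x)$. At $\ep=0$ it is independent of $\hat y$ and $2\pi$-periodic in $x$. By \eqref{eq.F} and \eqref{eq.b}, the same is true of $F_\zeta$. Thus
\be\label{eq.F0}
F_\zeta=F^0_z+O(\ep),\qquad\text{with } F^0_z \text{ $2\pi$-periodic}.
\ee

{\bf Step 2: convexity.} By \eqref{eq.ric}, $\nabla^2_{\hat y}\hat\cF\ge{\rm Id}$. In the original variables $(z,y)$, the Hessian of $\cF$ has diagonal blocks $\nabla^2\cF_0+O(\ep^2)$ and $\nabla^2_{\hat y}\hat\cF+O(\ep)$, and off-diagonal blocks $O(\ep)$. By Lemma \ref{lem.base}, it is at least $\frac12{\rm Id}$ on the convex set $\cO$.

Let $\zeta,\zeta'\in\cO$ and $\xi=\zeta'-\zeta$. Since $\partial_\xi\cF(\zeta)=\av{F_\zeta\,\partial_\xi m_\zeta}$, Taylor's formula gives
$$
\cF(\zeta')-\cF(\zeta)-\av{F_\zeta(m_{\zeta'}-m_\zeta)}=\int_0^1(1-t)\Big(\partial_\xi^2\cF(\zeta+t\xi)-\av{F_\zeta\,\partial_\xi^2m_{\zeta+t\xi}}\Big)dt.
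$$
As $m_z$ is affine in $z$, the function $\partial^2_\xi m$ is the real part of a sum of waves, and it is bounded by $C|\xi|^2$. By \eqref{eq.waves} and \eqref{eq.F0}, its product with $F_\zeta$ has mean $O(\ep|\xi|^2)$. Therefore, for $\ep$ small,
\be\label{eq.eighth}
\cF(\zeta')-\cF(\zeta)-\av{F_\zeta(m_{\zeta'}-m_\zeta)}\ge\tfrac18|\zeta-\zeta'|^2\qquad\forall\zeta,\zeta'\in\cO.
\ee

{\bf Step 3: the dynamics.} The noise in \eqref{eq.SDE} preserves $|z|$ and $|\hat y|$, which are thus differentiable in time where they do not vanish. By \eqref{eq.b},
\be\label{eq.logy}
\frac d{dt}\log|\hat y_t|=h-gP\,(1+|\hat y_t|^2)+O(\ep).
\ee
By Lemma \ref{lem.base} and the choice of $R$, for small $\ep$, $|z|$ decreases on $\partial D$ and $|\hat y|$ decreases on $\{|\hat y|=R\}$. So $Z$ is invariant. Proposition \ref{prop.red} then provides a smooth, strictly monotone, potential coupling $f$ whose equilibria starting from $m(Z)$ are the $m_{\zeta_t}$.

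The set $Z_0=Z\cap\{y=0\}$ is invariant by \eqref{eq.b}, and so is $Z\setminus Z_0$ by \eqref{eq.logy}. On the latter, \eqref{eq.growth} and \eqref{eq.logy} give, for small $\ep$,
$$
\cL\big(\log|\hat y|+\varphi(z)\big)\ge\gamma-C|\hat y|^2.
$$
The function $\log|\hat y|+\varphi$ is bounded above on $Z$. Its martingale part $\sqrt{2\sigma}\int_0^T\partial_\theta\varphi(z_t)\,dW_t$ has a bounded integrand, so it is a.s. $o(T)$. It\^o's formula yields a constant $\rho>0$, independent of $\ep$, such that
\be\label{eq.persist}
\liminf_{T\to\infty}\frac1T\int_0^T|\hat y_t|^2dt\ge2\rho^2\qquad\text{a.s., for every }\zeta_0\in Z\setminus Z_0.
\ee

{\bf Step 4: conclusion.} We fix $\ep$. The rotation $R_{2\pi\mathsf p_j}$ leaves $L$ and $\cU$ invariant, so it commutes with $b$. Its fixed points in $Z$ form the set $Z_j=Z\cap\{y_l=0\ \ \forall l\ne j\}$, which is therefore invariant for \eqref{eq.SDE}. The Krylov--Bogolyubov argument gives an invariant probability measure on $Z_0$. Started from a point of $Z_j\setminus Z_0$, it gives an invariant probability measure on $Z_j$ which charges $Z_j\setminus Z_0$, by \eqref{eq.persist} and Fatou's lemma. Conditioning it on this invariant set, we get $n+1$ invariant measures carried by the disjoint sets $Z_0$ and $Z_j\setminus Z_0$, $1\le j\le n$.

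The Lipschitz constant in $x$ of $F_\zeta-F_{\zeta'}$ is at most $C|\zeta-\zeta'|$. So \eqref{eq.mono} implies
$$
\dd(m_\zeta,m_{\zeta'})\ge C^{-1}|\zeta-\zeta'|\qquad\forall\zeta,\zeta'\in Z.
$$
In particular $\zeta\mapsto m_\zeta$ is injective, and the images of the $n+1$ measures are mutually singular stationary regimes. This is (i).

For (ii), we start from $\zeta^0_0=0$ and from points $\zeta^j_0\in Z_j\setminus Z_0$ as close to $0$ as we wish. For $j\ge1$ and $i\ne j$ we have $|\zeta^i_t-\zeta^j_t|\ge\ep|\hat y^j_t|\ge\ep|\hat y^j_t|^2/R$, and \eqref{eq.persist} concludes the proof.
\end{proof}

\section{Universality of the long-time behavior}\label{sec.univ}

In \eqref{eq.b}, all the $|\hat y_j|$ have the same growth rate at leading order. Their ratios are thus neutral variables, on which a small perturbation can impose any motion.

\begin{thm}\label{thm.universal}
Let $d\ge1$, $\delta>0$ and $\sigma>0$. Let $(\Phi_s)$ be the flow of a smooth vector field $V$ on a compact manifold $X$ without boundary. There exist
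\begin{itemize}
\item a smooth, strictly monotone coupling $f$,
\item a finite dimensional manifold $\mathcal M$ of smooth positive densities, a smooth map $\omega:\mathcal M\to X$, and a smooth family $(m^{\mathsf x})_{\mathsf x\in X}$ in $\mathcal M$ with $\omega(m^{\mathsf x})=\mathsf x$,
\item a continuous, nondecreasing, adapted process $(\tau_t)$ such that, a.s.,
$$
0<\liminf_{t\to\infty}\tau_t/t\le\limsup_{t\to\infty}\tau_t/t<\infty,
$$
\end{itemize}
with the following property. For every $\mathsf x\in X$, the equilibrium starting from $m^{\mathsf x}$ stays in $\mathcal M$ and satisfies, a.s.,
$$
\omega(m_t)=\Phi_{\tau_t}(\mathsf x)\qquad\forall t\ge0.
$$
\end{thm}

\begin{proof}
For $n$ large, we may assume by Whitney's theorem that $X$ is a submanifold of $\Sigma=\{\omega\in(0,\infty)^n:|\omega|=1\}$. We extend $V$ to a smooth tangent vector field with compact support in $\Sigma$. We keep the notation of Section \ref{sec.pot}, with $\ep$ still free, and set $\omega_j=|\hat y_j|/|\hat y|$. Let $\psi:\R_+\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[\rho,\infty)$. For a small $\ep'>0$, we replace $b$ by the vector field $\tilde b$ whose components in the variables $(z,\hat y)$ are
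$$
\tilde b_z=b^0(z),\qquad\tilde b_j=\Big(i\im\beta_j+h-gP(1+|\hat y|^2)+\ep'\psi(|\hat y|)\frac{V_j(\omega)}{\omega_j}\Big)\hat y_j.
$$
The last term is extended by $0$ where some $\hat y_l$ vanishes, so $\tilde b$ is smooth. Let $\tilde u$ and $\tilde F$ be associated with $\tilde b$ by \eqref{eq.u}--\eqref{eq.F}.

We first check \eqref{eq.mono}. The estimates below hold with any given number of derivatives in $(z,\hat y,x)$. By \eqref{eq.b}, $\tilde b-b$ is $O(\ep^2)$ in the $z$ direction and $O(\ep+\ep')$ in the $\hat y$ direction. In the variables $(z,y)$, all its components are thus $O(\ep(\ep+\ep'))$. The function $u$ depends affinely on these components, so $\tilde u-u=O(\ep(\ep+\ep'))$. Moreover $\nabla_{\hat y}u=O(\ep)$, so that $\partial_{\tilde b-b}u=O(\ep(\ep+\ep'))$. By \eqref{eq.F}, we conclude that $\tilde F-F=O(\ep(\ep+\ep'))$. As a function of $\zeta=(z,y)$, the difference $\tilde F-F$ then has a Lipschitz constant $O(\ep+\ep')$. With \eqref{eq.eighth}, this gives
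$$
\av{(\tilde F_\zeta-\tilde F_{\zeta'})(m_\zeta-m_{\zeta'})}\ge\Big(\frac14-C(\ep+\ep')\Big)|\zeta-\zeta'|^2,
$$
and \eqref{eq.mono} holds for $\ep$ and $\ep'$ small.

Next we describe the diffusion \eqref{eq.SDE} with drift $\tilde b$. The noise preserves each $|\hat y_j|$, and $\sum_j\omega_jV_j(\omega)=0$. Hence
$$
\frac d{dt}\log|\hat y_t|=h-gP\,(1+|\hat y_t|^2),\qquad\frac{d\omega_t}{dt}=\ep'\psi(|\hat y_t|)\,V(\omega_t).
$$
So $(z_t,|\hat y_t|)$ solves a closed system. Step 3 of the previous proof applies: $Z$ is invariant and \eqref{eq.persist} holds. Proposition \ref{prop.red}(a) provides the coupling $f$.

Let $\mathcal M$ be the set of the $m_\zeta$ with $\zeta\in\cO$, $\hat y\ne0$ and $\omega\in X$. Let $m^{\mathsf x}$ correspond to $z=0$ and $\hat y=\mathsf x$. Along the equilibrium starting from $m^{\mathsf x}$,
$$
\omega_t=\Phi_{\tau_t}(\mathsf x),\qquad\tau_t=\ep'\int_0^t\psi(|\hat y_s|)\,ds\le\ep't,
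$$
and $\tau$ does not depend on $\mathsf x$. Finally, $|\hat y|^2\le\rho^2+R^2\psi(|\hat y|)$ on $Z$. By \eqref{eq.persist}, $\liminf_{t\to\infty}\tau_t/t\ge\ep'\rho^2/R^2$ a.s.
\end{proof}

\begin{rmk}
If $V=0$, each set $Z\cap\{\omega=\mathsf x\}$ is invariant and carries a stationary regime, by the argument of Step 4 above. A strictly monotone game can thus have a family of mutually singular regimes indexed by a manifold of any dimension.
\end{rmk}

\begin{rmk}
For $\Psi\in C^\infty(X)$, the function $\Psi^\sharp=\ep'\psi(|\hat y|)\Psi(\omega)$ extends continuously from $\mathcal M$ to $\cP$, and
$$
\int_0^T\Psi^\sharp(m_t)\,dt=\int_0^{\tau_T}\Psi(\Phi_s(\mathsf x))\,ds.
$$
A flow containing the suspension of a horseshoe has orbits along which the time averages of a suitable $\Psi$ have a negative lower limit and a positive upper limit. For the corresponding equilibria, $\frac1T\int_0^T\Psi^\sharp(m_t)\,dt$ almost surely has no limit.
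\end{rmk}

\section{Recurrence to the uniform distribution}\label{sec.rec}

We come back to a general coupling on $\T^d$ satisfying {\bf (Hf)} and {\bf (Hm)}.

\begin{thm}\label{thm.recurrence}
Let $\delta>0$ and $\sigma>0$. There are random times $t_k\to\infty$ such that, for every $m_0\in\cP$,
$$
\lim_{k\to\infty}\dd(m_{t_k},{\bf 1})=0\qquad\text{a.s.}
$$
Moreover, ${\bf 1}$ belongs to the support of every stationary regime.
\end{thm}

\begin{proof}
{\bf Step 1: the feedback.} As in \cite[Section 6]{CMY}, set $\chi(x,m_0)=u_0(x)$. This map is bounded in $C^3$ in $x$, and $u_t=\chi(\cdot,m_t)$ by uniqueness. The Lasry--Lions duality between two solutions gives
$$
\frac12\E\int_0^\infty\!\!\int_{\T^d}e^{-\delta t}|Du^1_t-Du^2_t|^2(m^1_t+m^2_t)\,dt\le\int_{\T^d}(\chi(x,m^1_0)-\chi(x,m^2_0))\,d(m^1_0-m^2_0)(x).
$$
So $\chi$ is monotone. The right-hand side is at most $C\dd(m^1_0,m^2_0)$. Driving the two optimal states by the same noises and using Gronwall's lemma, we get $\E[\dd(m^1_t,m^2_t)]\le C_t\,\dd(m^1_0,m^2_0)^{1/2}$. Since
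$$
\|u^1_0-u^2_0\|_\infty\le\E\int_0^\infty e^{-\delta t}\|f(\cdot,m^1_t)-f(\cdot,m^2_t)\|_\infty\,dt,
$$
the map $\chi$ is continuous. So is $D_x\chi$, by interpolation.

For $a\in\T^d$ let $\chi^a(x,m)=\chi(x+a,a\sharp m)$. Given $t_0\ge0$, let $a_t=\sqrt{2\sigma}(W_{t_0+t}-W_{t_0})$. Then $\mu_t=(-a_t)\sharp m_{t_0+t}$ solves, path by path,
\be\label{eq.shift}
\partial_t\mu=\Delta\mu+\dive\big(\mu\,D_x\chi^{a_t}(\cdot,\mu_t)\big),
\ee
and $\dd(\mu_t,{\bf 1})=\dd(m_{t_0+t},{\bf 1})$.

{\bf Step 2: the averaged equation.} The map $\bar\chi=\int_{\T^d}\chi^a\,da$ is monotone and satisfies $\bar\chi(x+a,a\sharp m)=\bar\chi(x,m)$. We test the monotonicity on a density $m\in C^1$ and its translates, as is usual in the regularity theory of MFG systems (see \cite{GM}). Dividing by $|a|^2$ and letting $a\to0$ along the axes gives $\int_{\T^d}D_x\bar\chi(x,m)\cdot Dm\ge0$. Hence every solution of
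\be\label{eq.aver}
\partial_t\mu=\Delta\mu+\dive\big(\mu\,D_x\bar\chi(\cdot,\mu_t)\big)
\ee
satisfies, for $t>0$,
$$
\frac d{dt}\int_{\T^d}\mu_t\log\mu_t\le-\int_{\T^d}\frac{|D\mu_t|^2}{\mu_t}.
$$
The drift is bounded, so the entropy at time $1$ is bounded independently of $\mu_0$. Fix $\ep>0$. By the logarithmic Sobolev and Pinsker inequalities, there is $T$ such that $\dd(\mu_T,{\bf 1})\le\ep/2$ for every solution of \eqref{eq.aver}.

{\bf Step 3: conclusion.} Let $e\in\R^d$ have rationally independent coordinates. We claim that there is an integer $l$ such that $\dd(\mu_T,{\bf 1})\le\ep$ for every solution of \eqref{eq.shift} driven by a continuous path with
\be\label{eq.tube}
\sup_{t\le T}|a_t-lte|\le1/l.
\ee
Otherwise there is a counterexample $\mu^l$ for each $l$. These solutions have uniformly bounded drifts, so a subsequence converges in $C^0([0,T],\cP)$. The function $(a,x,m)\mapsto D_x\chi^a(x,m)$ is uniformly continuous, and $t\mapsto lte$ becomes equidistributed in $\T^d$ on each time interval as $l\to\infty$. The limit therefore solves \eqref{eq.aver}, which contradicts Step 2.

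For $t_0=jT$, $j\ge0$, the events \eqref{eq.tube} are independent and have the same positive probability. Almost surely infinitely many of them occur, and on each of them $\dd(m_{(j+1)T},{\bf 1})\le\ep$, whatever $m_0$. Taking $\ep=1/k$ defines the times $t_k$. The event with $j=0$ shows that every stationary regime charges the closed ball of radius $\ep$ around ${\bf 1}$.
\end{proof}

\appendix
\section{Extension of monotone couplings}

Smooth extensions of convex functions in finite dimension are studied in \cite{Gh,Yan}. We need a version in the space of measures, which also covers monotone maps that are not gradients. We rely on two results in a real Hilbert space $\sH$.

By Kirszbraun's theorem \cite{Ki}, a $1$-Lipschitz map from a subset $E$ of $\sH$ into $\sH$ has a $1$-Lipschitz extension to $\sH$. Applied to ${\rm Id}-2G/\Lambda$, it shows that $G:E\to\sH$ has a monotone Lipschitz extension as soon as, for some $\Lambda>0$,
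\be\label{eq.K}
(G(m)-G(m'),m-m')\ge\Lambda^{-1}\|G(m)-G(m')\|^2\qquad\forall m,m'\in E.
\ee
By \cite[Theorem 2.4]{ALM}, a pair $(\Psi,G):E\to\R\times\sH$ is the restriction of a convex $C^{1,1}$ function and of its gradient as soon as, for some $\Lambda>0$,
\be\label{eq.ALM}
\Psi(m')-\Psi(m)-(G(m),m'-m)\ge(2\Lambda)^{-1}\|G(m)-G(m')\|^2\qquad\forall m,m'\in E.
\ee

\begin{lem}\label{lem.ext}
Let $\cO\subset\R^N$ be open and $Z\subset\cO$ compact. Let $m_\zeta(x)$ and $F_\zeta(x)$ be smooth on $\cO\times\T^d$, the $m_\zeta$ being probability densities. Here $\av{\cdot}$ is the integral over $\T^d$.

{\rm (a)} If \eqref{eq.mono} holds, there is a smooth, strictly monotone coupling $f$ such that $f(\cdot,m_\zeta)=F_\zeta$ for all $\zeta\in Z$.

{\rm (b)} If \eqref{eq.conv} holds for some smooth $\cF$, then $f$ can be chosen potential.
\end{lem}

\begin{proof}
We replace $\cO$ by a relatively compact neighborhood of $Z$.

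{\bf Step 1: a Hilbert space.} The Fourier coefficients of each $\zeta$-derivative of $F_\zeta$ decay faster than any power, uniformly on $\cO$. By a diagonal argument, there are weights $\mathsf w_k=\mathsf w_{-k}\ge1$, growing faster than any power of $|k|$, such that $\zeta\mapsto F_\zeta$ is smooth, with bounded derivatives, for the norm $(\sum_k\mathsf w_k^2|\hat F(k)|^2)^{1/2}$. Let $\sH$ be the dual space, with $\|m\|^2=\sum_k\mathsf w_k^{-2}|\hat m(k)|^2$. We identify $F_\zeta$ with the vector of $\sH$ such that $(F_\zeta,m)=\av{F_\zeta m}$.

The set $\cP$ is compact and convex in $\sH$, and $x\mapsto\delta_x$ is smooth with values in $\sH$. So any smooth map $\mathsf f:\sH\to\sH$ defines a smooth coupling $f(x,m)=(\mathsf f(m),\delta_x)$. It is potential if $\mathsf f$ is a gradient, and strictly monotone if $D\mathsf f$ is coercive at each point of $\cP$. By \eqref{eq.mono}, the map $\zeta\mapsto m_\zeta$ is a bi-Lipschitz embedding into $\sH$. Let $E$ be its image.

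{\bf Step 2: a local extension.} Near a compact part of $E$, the points of $\sH$ have smooth tubular coordinates $m=m_\zeta+\nu$, with $\nu$ normal to $E$ at $m_\zeta$. In case (a) we set $\mathsf f_1(m)=F_\zeta+\Lambda_1\nu$. In case (b) we set $\mathsf f_1=\nabla\Phi_1$, with
$$
\Phi_1(m)=\cF(\zeta)+(F_\zeta,\nu)+\tfrac12\Lambda_1\|\nu\|^2.
$$
In both cases $\mathsf f_1(m_\zeta)=F_\zeta$; in case (b) this uses $d\cF=(F,dm)$, which follows from \eqref{eq.conv}. At a point of $E$, the operator $D\mathsf f_1$ is the sum of $\Lambda_1$ times the normal projection and of a bounded operator independent of $\Lambda_1$. The latter is coercive on tangent vectors by \eqref{eq.mono}. So, for $\Lambda_1$ large, there is $\gamma_1>0$ such that $D\mathsf f_1\ge\gamma_1$ in a thin tube over a neighborhood of $Z$.

{\bf Step 3: a global Lipschitz extension.} For small $\gamma_2\in(0,\gamma_1)$, the map $G(m_\zeta)=F_\zeta-\gamma_2m_\zeta$ satisfies \eqref{eq.K} on $E$. In case (b) it satisfies \eqref{eq.ALM} with $\Psi(m_\zeta)=\cF(\zeta)-\frac12\gamma_2\|m_\zeta\|^2$. We extend $G$, or $(\Psi,G)$, to $\sH$, and set $\mathsf f_2=G+\gamma_2{\rm Id}$ and $\Phi_2=\Psi+\frac12\gamma_2\|\cdot\|^2$. In the tube,
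\be\label{eq.close}
\|\mathsf f_1-\mathsf f_2\|\le C\|\nu\|,\qquad|\Phi_1-\Phi_2|\le C\|\nu\|^2.
\ee

{\bf Step 4: gluing.} Let $\theta_0(\zeta)$ be a cut-off function equal to $1$ near $Z$ and supported in the base of the tube. Let $\theta_1:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $t>0$, the function
$$
\theta(m)=\theta_0(\zeta)\,\theta_1\big(\log\|\nu\|/\log t\big)
$$
is smooth on $\sH$, supported in the tube and equal to $1$ near $m(Z)$. Moreover
$$
\|\nu\|\,\|D\theta\|+\|\nu\|^2\|D^2\theta\|\le C/|\log t|.
$$
By \eqref{eq.close}, we can fix $t$ so that
\be\label{eq.glue}
2\|D\theta\|\,\|\mathsf f_1-\mathsf f_2\|+\|D^2\theta\|\,|\Phi_1-\Phi_2|\le\gamma_2/4,
\ee
the second term being absent in case (a).

Let $\mathsf P$ be the orthogonal projection on finitely many Fourier modes. We mollify $\mathsf PG\mathsf P$, and $\Psi\circ\mathsf P$ in case (b), on the range of $\mathsf P$. Adding back $\gamma_2{\rm Id}$ and $\frac12\gamma_2\|\cdot\|^2$, we get smooth maps $\mathsf f_3$ and $\Phi_3$ with $D\mathsf f_3\ge\gamma_2$, and $\mathsf f_3=\nabla\Phi_3$ in case (b). They can be taken uniformly close to $\mathsf f_2$ and $\Phi_2$ on the compact set $\cP$. Then \eqref{eq.glue} holds on $\cP$ for $\mathsf f_3$ and $\Phi_3$, with $\gamma_2/2$ on the right. We finally set
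$$
\mathsf f=\theta\mathsf f_1+(1-\theta)\mathsf f_3\quad\text{in case (a)},\qquad\mathsf f=\nabla\big(\theta\Phi_1+(1-\theta)\Phi_3\big)\quad\text{in case (b)}.
$$
In both cases $D\mathsf f\ge\gamma_2/2$ on $\cP$, and $\mathsf f(m_\zeta)=F_\zeta$ for $\zeta\in Z$.
\end{proof}

\end{document}
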